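\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\ep}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Lin}{\mathcal{L}}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\spn}{span}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Flat retracts]{Flat retracts and the bounded approximation property: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H\'ajek and Medina proved that a Banach space which admits a Lipschitz
retraction onto a flat generating set with nonempty local interior has the
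bounded approximation property. We deduce their theorem from the Hahn--Banach
separation theorem and one integral over a cube.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns what a Lipschitz retraction onto a small set can tell us
about the linear structure of a Banach space $X$. The sets of interest are
\emph{generating}, meaning that their linear span is dense in $X$.

Godefroy and Ozawa \cite{GO14} asked if a generating compact convex Lipschitz
retract can be found in each separable Banach space. H\'ajek and Medina
constructed one whenever the space has a finite dimensional decomposition
\cite{HM21}. In the opposite direction, they showed in
\cite[Theorem 2.6]{HM22} that a generating Lipschitz retract which is flat and
has nonempty local interior forces the bounded approximation property. Here
flatness means that the set is approximated by finite dimensional subspaces at
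a geometric rate, with ratio below $1/3$. Such retracts therefore cannot exist
in Enflo's space \cite{Enf73}. Medina later showed that flat generating compact
convex H\"older retracts always exist \cite{Med22}, and that the question has a
negative answer if the Lipschitz constant must be close to $1$ \cite{Med24}.

Our purpose is to give a short proof of the theorem of H\'ajek and Medina
(Theorem \ref{main}). Their result for convex sets follows at once (Corollary
\ref{convex}), and a change in the first lemma allows any ratio below $1$
(Remark \ref{ratio}).

The proof in \cite{HM22} uses trace duality and nuclear norms to pass to a
subspace $G$ of controlled dimension, extending a lemma of Milman from
\cite{HM21}. The retraction, composed with a nearest point map, is then smoothed
on $G$ by the method of Bourgain \cite{Bou87} and Begun \cite{Beg99}. The
derivative of the smoothed map is averaged over a sequence of shrinking
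cylinders, and the limit operator is corrected by a perturbation argument.

The observation behind our proof is that there is no need to bound an operator
on all of $G$. By a separation argument, it is enough to bound it on $N$
prescribed vectors, where $N$ is the size of a norming set for the target
space. We use these very vectors as edges of a parallelepiped, possibly a
degenerate one. Averaging over it gives a linear map whose value at each edge
is a mean of increments along that edge, and both estimates that we need can
be read off from this. No smoothing theorem, almost everywhere
differentiation, volume formula or perturbation argument is required.

Two ideas are borrowed. The use of an exponentially large norming set together
with duality is Milman's, as developed in \cite{HM21,HM22}. Linearization by
integrating over a cube comes from the lifting theorem of Godefroy and Kalton
\cite[proof of Theorem 3.1]{GK03}; see \cite{Jun26} for another recent
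application of it to approximation properties.

We finish the introduction by fixing terminology. All spaces are real, $B_X$
is the closed unit ball of $X$, and $\Lin(X,F)$ is the space of bounded linear
operators from $X$ to $F$. We write $[0,v]=\{tv:0\le t\le1\}$.

\begin{definition}
A Banach space $X$ has the \emph{$\lambda$-bounded approximation property}
($\lambda$-BAP) if its identity is the pointwise limit of a net of finite rank
operators of norm at most $\lambda$. It has the \emph{BAP} if this holds for
some $\lambda$.
\end{definition}

\begin{definition}
An \emph{$L$-Lipschitz retraction} of $X$ onto $K\subset X$ is a map
$R:X\to K$ which fixes every point of $K$ and satisfies
$\|R(x)-R(x')\|\le L\|x-x'\|$ for all $x,x'\in X$. If one exists for some
$L>0$, then $K$ is a \emph{Lipschitz retract} of $X$.
\end{definition}

Besides calculus, we use only the Hahn--Banach and Banach--Alaoglu theorems and
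the following consequence of Auerbach's lemma: a subspace of dimension at most
$m$ is the range of a projection of norm at most $m$. All of these can be found
in \cite{Fab11}.

\section{Main result}

We prove three elementary lemmas, recall the conditions imposed on the retract
in \cite{HM22}, and then prove the theorem. Throughout, $X$ is a Banach space
and $F$ is a finite dimensional normed space.

Call $y_1^*,\dots,y_N^*\in B_{F^*}$ a \emph{$c$-norming family} for $F$ if
$\|y\|\le c\max_i y_i^*(y)$ for all $y\in F$. The first lemma is the classical
volume estimate (compare \cite[Lemma 2.6]{MS86}).

\begin{lemma}\label{net}
If $\dim F\le m$ and $0<\theta<1$, then $F$ has a $(1-\theta)^{-1}$-norming
family with at most $(1+2/\theta)^m$ members.
\end{lemma}

\begin{proof}
Take a maximal subset $\{y_i^*\}$ of $B_{F^*}$ with mutual distances greater
than $\theta$. The balls of radius $\theta/2$ around these points are disjoint
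and lie in $(1+\theta/2)B_{F^*}$, so there are at most $(1+2/\theta)^m$ of
them. Given $y\in F$, choose $y^*\in B_{F^*}$ with $y^*(y)=\|y\|$. By
maximality $\|y^*-y_i^*\|\le\theta$ for some $i$, and then
$y_i^*(y)\ge(1-\theta)\|y\|$.
\end{proof}

The second lemma says that, to find an operator of small norm in a convex set,
it suffices to deal with $N$ vectors at a time.

\begin{lemma}\label{sep}
Suppose that $F$ has a $c$-norming family $y_1^*,\dots,y_N^*$. Let
$\A\subset\Lin(X,F)$ be convex and closed in the topology of pointwise
convergence, and let $\lambda,s>0$. Assume that for all $x_1,\dots,x_N\in X$
with $\sum_i\|x_i\|\le s$ there is $T\in\A$ with $\sum_i\|Tx_i\|\le\lambda s$.
Then $\A$ contains an operator of norm at most $c\lambda$.
\end{lemma}

\begin{proof}
The map $J:F\to\R^N$, $Jy=(y_i^*(y))_i$, is injective. Hence
$T\mapsto(y_i^*\circ T)_i$ is a linear homeomorphism from $\Lin(X,F)$, with
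pointwise convergence, onto the closed subspace
\[
\big\{(x_i^*)_i\;:\;(x_i^*(x))_i\in J(F)\text{ for all }x\in X\big\}
\]
of $(X^*,w^*)^N$. The image of $\A$ is therefore closed and convex, and it is
nonempty by the assumption. If it meets the compact convex set
$(\lambda B_{X^*})^N$, then some $T\in\A$ satisfies
$\|Tx\|\le c\max_iy_i^*(Tx)\le c\lambda\|x\|$ for all $x$, as required.
Otherwise, the separation theorem gives $x_1,\dots,x_N\in X$, not all zero,
such that
\[
\sum_{i=1}^Ny_i^*(Tx_i)>\lambda\sum_{i=1}^N\|x_i\|\qquad\text{for every }T\in\A.
\]
After rescaling so that $\sum_i\|x_i\|=s$, this contradicts the assumption.
\end{proof}

The third lemma produces linear maps. The vectors in it may be linearly
dependent, and nothing is claimed about $\|T\|$.

\begin{lemma}\label{cube}
Let $f:X\to F$ be continuous, let $x_0,v_1,\dots,v_k\in X$, and put
$Z=x_0+\sum_{i=1}^k[0,v_i]$. Then there is $T\in\Lin(X,F)$ such that
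\[
Tv_i\in\overline{\co}\,\big\{f(z+v_i)-f(z)\;:\;z\in Z,\ z+v_i\in Z\big\}
\qquad(i=1,\dots,k).
\]
\end{lemma}

\begin{proof}
Define $V:\R^k\to X$ by $Vt=\sum_it_iv_i$, and $\Phi:\R^k\to F$ by
\[
\Phi(u)=\int_{u+[0,1]^k}f(x_0+Vt)\,dt=\int_{[0,1]^k}f(x_0+Vu+Vt)\,dt.
\]
The fundamental theorem of calculus, applied to the first integral, gives
\[
\partial_i\Phi(u)=\int\big(f(x_0+Vu+Vt+v_i)-f(x_0+Vu+Vt)\big)\,d\sigma_i(t),
\]
where $\sigma_i$ is the uniform probability on the face
$\{t\in[0,1]^k:t_i=0\}$. Thus $\Phi$ is $C^1$, and $\partial_i\Phi(0)$ lies in
the closed convex hull in the statement. The second integral shows that $\Phi$
is constant on $\ker V$, so $D\Phi(0)$ vanishes on $\ker V$. Consequently
$D\Phi(0)=T\circ V$ for a linear map $T:V(\R^k)\to F$, and
$Tv_i=\partial_i\Phi(0)$. Any bounded linear extension of $T$ to $X$ will do.
\end{proof}

The next two notions are taken from \cite{HM22}. Let $\beta=(e_n)$ be a
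fundamental sequence of $X$, that is, one with dense linear span, and write
$E_n=\spn\{e_1,\dots,e_n\}$.

\begin{definition}
The \emph{heights} of $K\subset X$ are the numbers
$h_m=\sup_{x\in K}d(x,E_m)$. The set $K$ is \emph{$\beta$-flat} if
$\liminf_m(3+\ep)^mh_m=0$ for some $\ep>0$.
\end{definition}

\begin{definition}
The set $K$ has \emph{nonempty local $\beta$-interior} if, for each $n$, it
contains a ball of $E_n$ of positive radius.
\end{definition}

In \cite{HM22} it is also assumed that $K$ is bounded and that
$\beta\subset\spn K$. The theorem does not need these assumptions.

\begin{theorem}\label{main}
Let $X$ be a Banach space with a fundamental sequence $\beta=(e_n)$, and let
$K$ be a $\beta$-flat Lipschitz retract of $X$. Suppose that $K$ has nonempty
local $\beta$-interior or, more generally, that for each $n$ it contains a
translate of a ball of $E_n$ of positive radius. Then $X$ has the BAP.
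\end{theorem}

\begin{proof}
Let $R:X\to K$ be an $L$-Lipschitz retraction and let $\ep$ be as in the
definition of flatness. Fix $\theta\in(0,1)$ with $1+2/\theta<3+\ep$, and put
$c=(1-\theta)^{-1}$. By Lemma \ref{net}, each $E_m$ has a $c$-norming family
whose size $N_m$ satisfies
\begin{equation}\label{rate}
\liminf_m\,(m+1)N_mh_m=0.
\end{equation}
It suffices to find, for each $n$, a finite rank operator $T_n$ on $X$ with
\begin{equation}\label{goal}
\|T_n\|\le c\,(L+1/n)\qquad\text{and}\qquad\|T_ne_j-e_j\|\le1/n\quad(j\le n).
\end{equation}
Indeed, these operators are uniformly bounded and tend to the identity on the
span of $\beta$, hence on $X$.

Fix $n$. Choose $x_0\in X$ and $r>0$ with $x_0+\sum_{j\le n}[0,re_j]\subset K$,
and set $s=r/(2n(L+2))$. By \eqref{rate} there is $m$ for which $N=N_m$ and
$\eta=(m+1)h_m$ satisfy $2N\eta\le s/n$. In particular $\eta\le s$.

Let $P$ be a projection of $X$ onto $F=E_m$ with $\|P\|\le m$, and let
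$f=P\circ R:X\to F$. As $I-P$ vanishes on $F$, we have
$\|x-Px\|\le(m+1)\,d(x,F)\le\eta$ for $x\in K$. So $f$ is everywhere within
$\eta$ of $R$. Since $R$ is $L$-Lipschitz and fixes $K$, it follows that for
all $z,v\in X$,
\begin{align}
\|f(z+v)-f(z)\|&\le L\|v\|+2\eta,\label{lip}\\
\|f(z)-z\|&\le(L+1)\,d(z,K)+\eta.\label{near}
\end{align}

We check the assumption of Lemma \ref{sep} for $\lambda=L+1/n$ and the convex,
pointwise closed set
\[
\A=\big\{T\in\Lin(X,F)\;:\;\|Te_j-e_j\|\le1/n\text{ for }j\le n\big\}.
\]
Given $x_1,\dots,x_N\in X$ with $\sum_i\|x_i\|\le s$, let $T$ be the operator
provided by Lemma \ref{cube} for $f$ and
\[
Z=x_0+\sum_{j=1}^n[0,re_j]+\sum_{i=1}^N[0,x_i].
\]
Every $z\in Z$ is within $s$ of $K$, so \eqref{near} gives
$\|f(z)-z\|\le(L+2)s=r/(2n)$. Hence $f(z+re_j)-f(z)$ is within $r/n$ of $re_j$
whenever $z,z+re_j\in Z$. The same is then true of $T(re_j)$, which means that
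$T\in\A$. Likewise, \eqref{lip} gives $\|Tx_i\|\le L\|x_i\|+2\eta$, and so
\[
\sum_{i=1}^N\|Tx_i\|\le Ls+2N\eta\le(L+1/n)\,s.
\]
By Lemma \ref{sep}, $\A$ contains an operator $T_n$ of norm at most
$c\,(L+1/n)$. This is \eqref{goal}.
\end{proof}

\begin{remark}\label{ratio}
By \eqref{goal}, $X$ has the $\lambda$-BAP for every $\lambda>cL$. Letting
$\theta$ decrease to $2/(2+\ep)$, we obtain every
$\lambda>\frac{2+\ep}{\ep}L$, which is the bound announced in
\cite[Remark 2.7]{HM22}. More is true, because flatness was used only through
\eqref{rate}:

\emph{In Theorem \ref{main}, flatness can be replaced by
$\rho:=\liminf_mh_m^{1/m}<1$, and then $X$ has the $\lambda$-BAP for every
$\lambda>L/(1-\rho)$.}

To see this, choose the norming family at random, as in the work of Nasz\'odi
\cite{Nas19} on approximation by polytopes. Let $0<\alpha<\theta<1-\rho$ and
$F=E_m$. Given a unit vector $y\in F$, take $y^*\in B_{F^*}$ with $y^*(y)=1$.
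The set
\[
\theta y^*+(1-\theta)\{z^*\in B_{F^*}:z^*(y)\ge0\}
\]
lies in $B_{F^*}$ and fills a proportion at least $p=\frac12(1-\theta)^m$ of
its volume, and its elements are at least $\theta$ at $y$. By the volume
argument of Lemma \ref{net}, the unit sphere of $F$ has an $\alpha$-net of at
most $(3/\alpha)^m$ points. Pick
$N_m=\lfloor p^{-1}m\log(3/\alpha)\rfloor+1$ independent uniformly distributed
functionals in $B_{F^*}$. The probability that all of them are less than
$\theta$ at some point of the net is at most $(3/\alpha)^me^{-pN_m}<1$. So $F$
has a $(\theta-\alpha)^{-1}$-norming family of size $N_m$. Since
$N_m^{1/m}\to(1-\theta)^{-1}$ and $\rho<1-\theta$, condition \eqref{rate}
holds. Finally, $c=(\theta-\alpha)^{-1}$ can be taken arbitrarily close to
$(1-\rho)^{-1}$.
\end{remark}

We close with the convex case, which is \cite[Corollary 2.8]{HM22}.

\begin{corollary}\label{convex}
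Let $K$ be a convex Lipschitz retract of a Banach space $X$ with $0\in K$. If
$K$ is $\beta$-flat for a fundamental sequence $\beta\subset\spn K$ of $X$,
then $X$ has the BAP.
\end{corollary}

\begin{proof}
Given $n$, choose $p_1,\dots,p_k\in K$ whose span $G$ contains $E_n$. The
polytope $\co\{0,p_1,\dots,p_k\}\subset K$ has nonempty interior in $G$, so it
contains a translate of a ball of $E_n$ of positive radius. Theorem \ref{main}
applies.
\end{proof}

\end{document}
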